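\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, geometry, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmI}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal O}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Qtr}{\Q^{\operatorname{tr}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\UK}{\co_K^{\times,+}/\co_K^{\times 2}}

\title[Quadratic forms over most totally real fields]{Over most totally real fields, units are the only obstruction to universality}
\author{Claude}
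\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a positive definite quadratic lattice of rank $n$ over a totally real field represents at most $n$ square classes of units, answering a question of Daans, Kala, Man, Widmer, and Yatsyna. Outside a meager set of fields, there are infinitely many such classes and no other obstruction: for $n\geq 2$, a set of totally positive integers is represented by some positive definite $n$-ary form if and only if it meets at most $n$ of them. This remains true among the extensions of any totally real field whose normal closure does not contain all totally real numbers.
\vspace{\baselineskip}\newline
\noindent\textsc{Significance statement.}
Over most totally real fields, no analogue of the four square theorem holds. We measure this failure exactly. Two variables are enough for all the totally positive integers that are not units, and beyond the first two square classes of units, each further class costs precisely one variable.
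\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four square theorem has a counterpart over each totally real number field $K$. Call a quadratic form with coefficients in the ring of integers $\co_K$ \emph{positive definite} if its values at non-zero vectors over $\co_K$ lie in the set $\co_K^+$ of totally positive integers, and \emph{universal} if these values exhaust $\co_K^+$. Sums of squares are universal only over $\Q$ and $\Q(\sqrt5)$ by Siegel \cite{Sie45}, but the work of Hsia--Kitaoka--Kneser \cite{HKK78} always provides some universal form. Its rank may have to be large (see the survey \cite{Kal23}), and Kala--Kominers--Oller--Yatsyna \cite{KKOY26} recently settled Kitaoka's conjecture by showing that just three totally real number fields have a universal ternary form that is \emph{classical}, i.e.~has all cross-terms divisible by $2$.

In infinite degree, universal forms need not exist. Daans--Kala--Man \cite{DKM24} ruled them out whenever $\co_K$ has the \emph{Northcott property}, i.e.~has only finitely many elements with all conjugates in any given bounded interval. Daans--Kala--Man--Widmer--Yatsyna \cite{DKMWY25} then proved that non-existence is typical. Following \cite{DF21, EMSW23}, they gave the set $\mc X$ of subfields of the field $\Qtr$ of all totally real numbers the \emph{constructible topology}, generated by the sets $\{K\mid a\in K\}$ and their complements. Their main theorem says that the fields with a universal form are \emph{meager} in $\mc X$, i.e.~form a countable union of nowhere dense sets. They proved the same for the Northcott property.

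Their theorem shows that, over a typical $K$, every form misses something. \emph{What does it have to miss?} We give a complete answer. We do so not only in $\mc X$, but also in the compact subspaces
\[
\mc X_F=\{K\in\mc X\mid F\subset K\},
\]
where $F$ may have infinite degree. Write $K^+$ for the group of totally positive elements of $K$, $\co_K^{\times,+}$ for the group of totally positive units, and $\co_K^{\times2}$ for the squares of units. The complement of a meager set is called \emph{comeager}.

\begin{thmI}[see Theorem \ref{thm:main}]\label{TI:main}
Let $F$ be a totally real field whose normal closure over $\Q$ is not $\Qtr$. For all $K$ in a comeager subset of $\mc X_F$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The group $\UK$ is infinite, and its natural map to $K^+/K^{\times2}$ is an isomorphism.
\item Let $n\geq2$ and $S\subset\co_K^+$. Some positive definite $n$-ary quadratic form over $K$ represents all elements of $S$ if and only if $S$ meets at most $n$ classes of $\UK$.
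\item There is no universal form over $K$, and $\co_K$ does not have the Northcott property.
\end{enumerate}
\end{thmI}

For $F=\Q$, part (3) and the infinitude in (1) are the meagerness results of \cite{DKMWY25}. Part (2) goes beyond them already for $F=\Q$. For example, it says that over a typical field \emph{a single binary form represents every totally positive non-unit}.

The hypothesis holds when $F$ is solvable over $\Q$ or unramified at some prime. In particular, it allows the Pythagorean closure of $\Q$, over which $X^2$ is universal. Among Galois extensions the range is complete: \emph{if $F\in\mc X$ is Galois over $\Q$, then the fields with a universal form are meager in $\mc X_F$ if and only if $F\neq\Qtr$.} Indeed, $\mc X_{\Qtr}$ is a single point, and $X^2$ is universal over $\Qtr$.

One implication in (2) is valid over every field.

\begin{thmI}[see Theorem \ref{thm:units}]\label{TI:units}
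For every $K\in\mc X$, a positive definite quadratic lattice of rank $n$ over $K$ represents at most $n$ classes of $\UK$.
\end{thmI}

This was known for classical lattices (see \cite[Section 4]{DKM24}). In general, \cite[Theorem 2]{DKMWY25} gave the bound $2n-2$ for $n\geq 2$, and \cite[Question 3.4]{DKMWY25} asked whether more than $n$ classes can occur. Diagonal forms show that $n$ is optimal. It follows that a number field with a universal ternary form has $|\UK|\leq2$, where the earlier bound gave $4$. This bears on the non-classical version of Kitaoka's conjecture, which is still open \cite{KKOY26}.

Two further strengthenings suggest themselves. One might hope that universal forms are rare because, in infinite degree, they force $K^+/K^{\times2}$ to be finite. One might also hope that Theorem \ref{TI:main} holds for all $F\neq\Qtr$. Both statements are false.

\begin{thmI}[see Theorem \ref{thm:unram} and Example \ref{eg:inertia}]\label{TI:examples}
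Let $K$ be the largest totally real field unramified at a given finite non-empty set $\Sigma$ of primes. Then $K^+/K^{\times2}$ is infinite. If $2\notin\Sigma$, then $K$ has a universal binary form, and otherwise it has no universal form.

Moreover, there is $F\in\mc X$ with $[\Qtr:F]=\infty$ such that every field in $\mc X_F$ has a universal binary form.
\end{thmI}

We do not obtain a criterion for the existence of a universal form over each individual field, nor do we classify the remaining base fields $F$ (see Question \ref{ques}).

The proofs are arranged as follows. Section \ref{sect:ext} uses ramification at two conjugate primes to construct totally real extensions that avoid a given infinite Galois field. Section \ref{sect:units} deduces Theorem \ref{TI:units} from the theory of reflection groups. The central step is in Section \ref{sect:binary}, where we represent non-units by binary forms by means of polynomials with all roots on a circle. Section \ref{sect:examples} contains the examples of Theorem \ref{TI:examples}, and Section \ref{sect:top} assembles the proof of Theorem \ref{TI:main}.

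\section{Totally real extensions avoiding a Galois field}\label{sect:ext}

All algebraic extensions of $\Q$ are taken inside $\C$, and $\alpha\succ\beta$ means that $\alpha-\beta$ is totally positive. Throughout this section, we fix a field $M\subsetneq\Qtr$ that is Galois over $\Q$, possibly of infinite degree.

\begin{dfn}
An extension $k'/k$ of totally real number fields is \emph{admissible} if $k'\cap M=k\cap M$.
\end{dfn}

A tower of admissible extensions is admissible. Since $M/\Q$ is Galois, every number field $k$ is linearly disjoint from $M$ over $k\cap M$.

To get outside $M$, we use two standard facts. By Weissauer's theorem, a proper finite extension of a Galois extension of $\Q$ is Hilbertian \cite[Theorem 13.9.1]{FJ08}. Further, the Frattini subgroup of a profinite group, i.e.~the intersection of its maximal open subgroups, is pronilpotent \cite[Section 22.1]{FJ08}.

\begin{lem}\label{lem:start}
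We have $[\Qtr:M]=\infty$, and every number field $k\subset M$ has an admissible extension that is not contained in $M$.
\end{lem}

\begin{proof}
Let $M'\subset\Qtr$ be any proper finite extension of $M$. The cubic $X(X^2-4)-T(X^2-1)$ is irreducible over $M'(T)$. Its discriminant $4T^4+61T^2+256$ is not a square in $M'(T)$, and is positive for all real $T$. As $M'$ is Hilbertian, a suitable specialization gives a totally real Galois extension of $M'$ with group $S_3$. Thus $M'\neq\Qtr$, which proves the first claim.

It also follows that $\Gal(\Qtr/M)$ is not pronilpotent. Hence some maximal open subgroup of $\Gal(\Qtr/k)$ does not contain it. The fixed field $k'$ of this subgroup is not contained in $M$, and so $k'\cap M=k$ by maximality.
\end{proof}

An extension of $k$ coming from $M$ cannot ramify very differently at two primes lying above the same prime of $k\cap M$. This leads to the following test.

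\begin{lem}\label{lem:test}
Let $k'/k$ be an extension of totally real number fields and $\ell>[k:\Q]$ a prime number with $[k':k]<2\ell$. Let $\mf p_1,\mf p_2$ be primes of $k$ above the same prime of $k\cap M$. Assume that $\ell$ divides the ramification index in $k'/k$ of some prime above $\mf p_1$, but of no prime above $\mf p_2$. Then $k'/k$ is admissible.
\end{lem}

\begin{proof}
No field lies strictly between $k$ and $k'$. Otherwise, by multiplicativity of ramification indices, one of the two steps would have degree at least $\ell$ and the other at least $2$.

Put $k_0=k\cap M$ and $k_1=k'\cap M$, and suppose that $k_1\neq k_0$. Then $k'=kk_1\cong k\otimes_{k_0}k_1$, and so $[k':k_1]=[k:k_0]<\ell$. Take a prime of $k'$ above $\mf p_1$ whose ramification index over $k$ is divisible by $\ell$, and let $\mf q$ be the prime of $k_1$ below it. As $[k':k_1]<\ell$, the ramification index of $\mf q$ over $k_0$ is divisible by $\ell$.

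The primes $\mf p_2$ and $\mf q$ lie above the same prime $\mf p$ of $k_0$. They are therefore induced by $k_0$-embeddings of $k$ and $k_1$ into an algebraic closure of the completion $(k_0)_{\mf p}$. These combine to an embedding of $k\otimes_{k_0}k_1$, which defines a prime of $k'$ above both $\mf p_2$ and $\mf q$. Its ramification index over $k_0$ is divisible by $\ell$. Since $[k:k_0]<\ell$, so is its ramification index over $k$, a contradiction.
\end{proof}

\begin{lem}\label{lem:poly}
Let $k\not\subset M$ be a totally real number field, $\ell>[k:\Q]$ a prime number, and $N\in\Z_{>0}$. Let $g\in\co_k[X]$ be monic of degree $\ell+1$ with $g(0)\neq0$. There exist a monic $f\in\co_k[X]$ of degree $\ell+1$ and a root $\theta$ of $f$ such that
\[
f\equiv g\pmod N,\qquad f(0)=g(0),
\]
and $k(\theta)/k$ is admissible of degree at least $\ell$.
\end{lem}

\begin{proof}
Note that $\ell$ is odd, as $k\neq\Q$. Choose $b\in\{1,2\}$ with $b^{\ell+1}\neq g(0)$, and a prime number $p$ that splits completely in $k$ and is coprime to $2N(b^{\ell+1}-g(0))$. As $k\neq k\cap M$, there are distinct primes $\mf p_1,\mf p_2\mid p$ of $k$ above the same prime of $k\cap M$.

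Take $c\in\co_k$ with $c(b^\ell+p)\equiv g(0)\pmod{\mf p_1^2}$; then $c\not\equiv b\pmod{\mf p_1}$. Take a monic quadratic $h\in\co_k[X]$ with $b^{\ell-1}h(0)\equiv g(0)$ and $h(b)\not\equiv0\pmod{\mf p_2}$. The Chinese Remainder Theorem gives a monic $f_0\in\co_k[X]$ of degree $\ell+1$ with $f_0(0)=g(0)$ and
\begin{align*}
f_0&\equiv g &&\pmod N,\\
f_0&\equiv\big((X-b)^\ell-p\big)(X-c)&&\pmod{\mf p_1^2},\\
f_0&\equiv(X-b)^{\ell-1}h&&\pmod{\mf p_2}.
\end{align*}
The polynomial $f=f_0+TNp^2\prod_{j=0}^{\ell-1}(X-j)$ has the same properties for every $T\in\Z$. For large $T$, each conjugate of $f$ alternates in sign at $-\frac12,\frac12,\dots,\ell-\frac12$. It thus has at least $\ell$ real roots, and hence only real roots. So all roots of $f$ are totally real.

The Newton polygon of $f(X+b)$ at $\mf p_1$ has a side of slope $-1/\ell$. Hence, for a root $\theta$ of a suitable irreducible factor of $f$, some prime above $\mf p_1$ has ramification index in $k(\theta)/k$ divisible by $\ell$. In particular, $\ell\leq[k(\theta):k]\leq\ell+1$. Over the completion at $\mf p_2$, Hensel's Lemma splits $f$ into factors of degrees $\ell-1$ and $2$, so all ramification indices above $\mf p_2$ are less than $\ell$. Now apply Lemma \ref{lem:test}.
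\end{proof}

\begin{prp}\label{prp:ext}
Let $k\not\subset M$ be a totally real number field. Each of the following can be achieved in an admissible extension $k'/k$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item given $0\neq a\in\co_k$ and $N\in\Z_{>0}$, the element $a$ is a square modulo $N\co_{k'}$;
\item given $a\in\co_k^+$, we have $a\in\co_{k'}^{\times,+}k'^{\times2}$;
\item given a prime $\mf p$ of $k$, at least two primes of $k'$ lie above $\mf p$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix a prime $\ell>[k:\Q]$ and write $\ell+1=2r$. In each case we apply Lemma \ref{lem:poly} and put $k'=k(\theta)$.

(i) Use $g=(X^2-a)^r$ and the modulus $N^r$. Then $(\theta^2-a)^r\in N^r\co_{k'}$, so $(\theta^2-a)/N$ is integral.

(ii) Use $g=X^{2r}+a^r$ and a modulus divisible by $a^r$. The polynomial $a^{-r}f(\sqrt aX)$ is monic, has algebraic integer coefficients, and has constant term $1$. Thus its root $\theta/\sqrt a$ is a unit, and $a/\theta^2\in\co_{k'}^{\times,+}$.

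(iii) Use $g=(X+1)^2(X+2)^{\ell-1}$ and a modulus lying in $\mf p$. The minimal polynomial of $\theta$ over $k$ divides $f$ and has degree at least $\ell$, so modulo $\mf p$ it vanishes at both $-1$ and $-2$. Hence $(\mf p,\theta+1)$ and $(\mf p,\theta+2)$ are distinct maximal ideals of $\co_k[\theta]$, and each lies below a prime of $k'$.
\end{proof}

\begin{lem}\label{lem:classes}
Let $k\not\subset M$ be a totally real number field and $K$ a field with $k\subset K\subset kM$. Then $K^+/K^{\times2}$ is infinite.
\end{lem}

\begin{proof}
Put $k_0=k\cap M$. For each of the infinitely many prime numbers $p$ that split completely in $k$, choose distinct primes $\mf p_1,\mf p_2\mid p$ of $k$ above the same prime of $k_0$. By weak approximation, the homomorphism
\[
k^+\to\bigoplus_p\Z/2\Z,\qquad a\mapsto\big(v_{\mf p_1}(a)-v_{\mf p_2}(a)\big)_p
\]
has infinite image. If $a\in k^+$ is a square in $K$, then the isomorphism $\Gal(kM/k)\cong\Gal(M/k_0)$ gives $k(\sqrt a)=k(\sqrt{a_0})$ with $a_0\in k_0^\times$. Thus $a\in a_0k^{\times2}$, and so $a$ lies in the kernel.
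\end{proof}

\section{Quadratic lattices, units, and reflections}\label{sect:units}

A \emph{quadratic lattice} over $K\in\mc X$ is a finitely generated torsion-free $\co_K$-module $\mc L$, together with a quadratic form $Q$ on $\mc L\otimes_{\co_K}K$ such that $Q(\mc L)\subset\co_K$. Its \emph{rank} is the dimension of this vector space, and it \emph{represents} the elements of $Q(\mc L)$, as well as their square classes. Quadratic forms correspond to free lattices, and the terms \emph{positive definite} and \emph{universal} carry over. The bilinear form $B(v,w)=\frac12(Q(v+w)-Q(v)-Q(w))$ satisfies $2B(\mc L,\mc L)\subset\co_K$.

We need one fact about a finite group generated by reflections of an $n$-dimensional Euclidean space: \emph{its reflections fall into at most $n$ conjugacy classes}. Indeed, the simple roots are linearly independent, and each root lies in the orbit of a simple one \cite[Sections 1.2--1.5]{Hum90}. Reflection groups are a familiar tool for lattices. Over totally real fields, Sakamoto--Suzuki--Tamori \cite{SST26} use them to classify root lattices, which in our normalization are generated by vectors with $Q(v)=1$.

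\begin{thm}\label{thm:units}
Let $(\mc L,Q)$ be a positive definite quadratic lattice of rank $n$ over $K\in\mc X$. Then it represents at most $n$ classes of $\UK$. In particular, a universal lattice has rank at least $|\UK|$.
\end{thm}

\begin{proof}
Let $v_0,\dots,v_n\in\mc L$ be such that all $Q(v_i)$ are units, and let $V$ be their $K$-span. Let $W$ be the group of isometries of $V$ generated by the reflections
\[
s_i(x)=x-\frac{2B(x,v_i)}{Q(v_i)}\,v_i .
\]
Choose a number field $k\subset K$ containing all $B(v_i,v_j)$, and put $\Lambda=\sum_i\co_kv_i$. As $2B(\Lambda,\Lambda)\subset\co_k$ and $Q(v_i)\in\co_k^\times$, the group $W$ preserves $\Lambda$. It acts faithfully on $\Lambda$, because $\Lambda$ spans $V$. Now $\Lambda$ is a free $\Z$-module of finite rank, and $W$ preserves the positive definite form $\operatorname{Tr}_{k/\Q}\circ\,Q$ on it. Hence $W$ is finite.

Thus $W$ is a finite reflection group on the Euclidean space $V\otimes_K\R$ of dimension at most $n$. Therefore $ws_iw^{-1}=s_j$ for some $w\in W$ and $i\neq j$. Comparing the $(-1)$-eigenspaces in $V$, we get $wv_i=cv_j$ with $c\in K$. So $Q(v_i)=c^2Q(v_j)$, and $c$ is a unit since $c^2$ is. Among any $n+1$ represented units, two thus lie in the same class.
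\end{proof}

\section{Binary forms and non-units}\label{sect:binary}

The powers of a non-unit become large at all real places simultaneously, once they are rescaled by units.

\begin{lem}\label{lem:dirichlet}
Let $k$ be a totally real number field, $\alpha\in\co_k^+$ a non-unit, and $C>0$. For every sufficiently large integer $m$ there is $\eta\in\co_k^\times$ with $C|\sigma(\eta)|<\sigma(\alpha)^{m/2}$ for all $\sigma:k\hookrightarrow\R$.
\end{lem}

\begin{proof}
Put $\lambda=[k:\Q]^{-1}\log\operatorname{N}_{k/\Q}(\alpha)>0$. The vector $\big(\frac m2(\log\sigma(\alpha)-\lambda)\big)_\sigma$ has coordinate sum $0$. By Dirichlet's unit theorem, it lies within a distance independent of $m$ from $(\log|\sigma(\eta)|)_\sigma$ for some unit $\eta$. The claim follows as $m\lambda\to\infty$.
\end{proof}

We will represent $\alpha$ by finding an algebraic integer $\gamma$ with $\gamma\bar\gamma=\alpha$. Algebraic integers with all conjugates on a circle were studied by Robinson \cite{Rob69}, and perturbations of $X^{2m}+q^m$ were used to construct Weil polynomials by DiPippo--Howe \cite{DH98}. We choose a perturbation whose Newton polygons fit Lemma \ref{lem:test}.

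\begin{prp}\label{prp:binary}
Let $M$ be as in Section \ref{sect:ext}, and let $k\not\subset M$ be a totally real number field. Let $s,t\in\co_k$ be such that $\varepsilon=4t-s^2\in\co_k^{\times,+}$, and let $\alpha\in\co_k^+$ be a non-unit. Then there are an admissible extension $k'/k$ and $x,y\in\co_{k'}$ with
\[
x^2+sxy+ty^2=\alpha .
\]
\end{prp}

\begin{proof}
\emph{Preparation.} Take a prime of $k$ dividing $\alpha$, and let $p$ be the prime number below it. By Proposition \ref{prp:ext}(iii) and (i), after replacing $k$ by an admissible extension we may assume the following: $\alpha$ is divisible by distinct primes $\mf p_1,\mf p_2\mid p$ of $k$ lying above the same prime of $k\cap M$, and $-\varepsilon$ is a square modulo $4p$.

Let $E=k(\sqrt{-\varepsilon})$. This is a CM field, so complex conjugation $z\mapsto\bar z$ preserves $E$ and commutes with all embeddings $E\hookrightarrow\C$. By Hensel's Lemma (see \cite[63:1]{OMe00}), the unit $-\varepsilon$ is a square in $k_{\mf p_1}$, and so $\mf p_1\co_E=\mf P\bar{\mf P}$ with $\mf P\neq\bar{\mf P}$. Put $e=v_{\mf P}(\alpha)>0$, and choose $a_0\in\co_E$ coprime to $\bar{\mf P}\mf p_2$ with $v_{\mf P}(a_0)=e$.

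Let $\ell>\max(e,[k:\Q])$ be a prime number, necessarily odd, and put $m=\ell-1$. If $\ell$ is large enough, Lemma \ref{lem:dirichlet} gives $\eta\in\co_k^\times$ such that $a=\eta a_0$ satisfies
\begin{equation}\label{eq:small}
|\tau(a)|<\tau(\alpha)^{(m-1)/2}\qquad\text{for all }\tau:E\hookrightarrow\C .
\end{equation}
Consider
\[
P(X)=X^{2m}+aX^{m+1}+\bar a\alpha X^{m-1}+\alpha^m\in\co_E[X].
\]

\emph{Infinite places.} Fix $\tau:E\hookrightarrow\C$ and put $\rho=\sqrt{\tau(\alpha)}$. For $z=\rho\exp(i\varphi)$ we have
\[
z^{-m}(\tau P)(z)=2\rho^m\cos(m\varphi)+2\rho\operatorname{Re}\big(\tau(a)\exp(i\varphi)\big).
\]
By \eqref{eq:small}, this real function has sign $(-1)^j$ at $\varphi=j\pi/m$ for $0\leq j\leq2m$. Hence all $2m$ roots of $\tau P$ have absolute value $\rho$.

Let $\gamma$ be any root of $P$ and $E'=E(\gamma)$. We have just seen that $\overline{\tau(\gamma)}=\tau(\alpha/\gamma)$ for all $\tau:E'\hookrightarrow\C$. In particular $\bar\gamma=\alpha/\gamma$, so complex conjugation preserves $E'$ and commutes with all its embeddings. Therefore $k'=E'\cap\R$ is totally real, $[E':k']=2$, and
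\[
[k':k]=[E':E]\leq2m<2\ell .
\]

\emph{Finite places.} We have $v_{\mf P}(a)=v_{\mf P}(\bar a\alpha)=e$. So the Newton polygon of $P$ at $\mf P$ has vertices
\[
(0,me),\quad(m-1,e),\quad(2m,0),
\]
and its second side has slope $-e/\ell$. As $\ell\nmid e$, we can choose the root $\gamma$ so that some prime above $\mf P$ has ramification index in $E'/E$ divisible by $\ell$.

At any prime of $E$ above $\mf p_2$, both $a$ and $\bar a$ are units, while $\alpha$ has some valuation $e'>0$. There the Newton polygon has vertices
\[
(0,me'),\quad(m-1,e'),\quad(m+1,0),\quad(2m,0).
\]
Its sides have distinct slopes $-e'$, $-e'/2$, $0$ and lengths $m-1$, $2$, $m-1$. Hence all local degrees of $E'/E$ above $\mf p_2$ are less than $\ell$.

Since $\ell$ is odd and $[E':k']=[E:k]=2$, it follows that $\ell$ divides a ramification index of $k'/k$ above $\mf p_1$, but none above $\mf p_2$. By Lemma \ref{lem:test}, $k'/k$ is admissible.

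\emph{The representation.} Let $\omega=(s+\sqrt{-\varepsilon})/2$, a root of $X^2-sX+t$. As $\omega-\bar\omega=\sqrt{-\varepsilon}$ is a unit, the numbers
\[
y=\frac{\gamma-\bar\gamma}{\omega-\bar\omega},\qquad x=\gamma-y\omega
\]
are integral. They are real, so they lie in $\co_{k'}$. Finally, $x^2+sxy+ty^2=(x+y\omega)(x+y\bar\omega)=\gamma\bar\gamma=\alpha$.
\end{proof}

\section{Examples with restricted ramification}\label{sect:examples}

When $K$ contains enough square roots, no extension is needed to represent its non-units.

\begin{prp}\label{prp:criterion}
Let $N$ be an odd positive integer, and let $K\in\mc X$ be such that each element of $\co_K^+$ coprime to $N$ is a square in $K$. Then $X^2+\sqrt{4N-1}\,XY+NY^2$ is universal over $K$.
\end{prp}

\begin{proof}
Call this form $Q$ and put $s=\sqrt{4N-1}\in\co_K$. From $4Q=(2X+sY)^2+Y^2$ we see that $Q$ is positive definite. It represents the totally positive units, as they are squares.

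Let $\alpha\in\co_K^+$ be a non-unit. Call an integer $j\geq0$ \emph{good} if $4\alpha^{2^j}-z^2$ is totally positive and coprime to $N$ for some $z\in\co_K$. Choose a non-zero integer $z_0$ of $\Q(\alpha)$ such that each prime of $\Q(\alpha)$ dividing $N$ divides exactly one of $z_0$ and $\alpha$. Multiplying $z_0$ by a unit from Lemma \ref{lem:dirichlet}, we see that all large $j$ are good.

Suppose that $j\geq1$ is good, with $z$ as above, and put $\beta=\alpha^{2^{j-1}}$. The elements $2\beta\pm z$ have totally positive sum and product, so they are totally positive, and both are coprime to $N$. Hence $2\beta+z=w^2$ with $w\in\co_K$. Since $4\beta-w^2=2\beta-z$, the integer $j-1$ is good too.

Thus $0$ is good, which gives $4\alpha=z^2+y^2$ with $y,z\in\co_K$. For $x=(z-sy)/2$ we get $Q(x,y)=\alpha$. This is a monic equation for $x$ over $\co_K$, and so $x\in\co_K$.
\end{proof}

\begin{thm}\label{thm:unram}
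Let $\Sigma$ be a finite non-empty set of prime numbers, and let $K$ be the compositum of all totally real number fields unramified at $\Sigma$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The group $K^+/K^{\times2}$ is infinite.
\item If $2\notin\Sigma$, then $K$ has a universal binary form.
\item If $2\in\Sigma$, then $\UK$ is infinite, and $K$ has no universal lattice.
\end{enumerate}
\end{thm}

\begin{proof}
Put $N=\prod_{p\in\Sigma}p$. Adjoining square roots of primes congruent to $1$ modulo $8N$, we obtain number fields $k\subset K$ of arbitrarily large degree $d$ in which all primes of $\Sigma$ split completely.

(1) Fix $p\in\Sigma$. Elements of $k^+$ can have arbitrary valuations at the $d$ primes above $p$, whereas those that are squares in $K$ have even valuations there. Hence $|K^+/K^{\times2}|\geq2^d$.

(2) As $N$ is odd, adjoining the square root of an integer coprime to $N$ causes no ramification above $\Sigma$. So Proposition \ref{prp:criterion} applies.

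(3) Let $I$ be a set of dyadic primes of $k$. For $\mf p\mid N$, put $u_{\mf p}=3$ if $\mf p\in I$, $u_{\mf p}=9$ for the other dyadic $\mf p$, and $u_{\mf p}=4$ for non-dyadic $\mf p$. Choose $t_I\in\co_k$ with $t_I\succ2$ that is so close to $u_{\mf p}+u_{\mf p}^{-1}$ at each $\mf p\mid N$ that
\[
t_I\pm2\in\frac{(u_{\mf p}\pm1)^2}{u_{\mf p}}\,k_{\mf p}^{\times2}=u_{\mf p}k_{\mf p}^{\times2}.
\]
Then $t_I^2-4$ is totally positive and is a square at every $\mf p\mid N$. Hence a root $\varepsilon_I$ of $X^2-t_IX+1$ lies in $\co_K^{\times,+}$, and it satisfies $\varepsilon_I(t_I+2)=(\varepsilon_I+1)^2$. If $I\neq J$, then $(t_I+2)(t_J+2)\in3\Q_2^{\times2}$ in some dyadic completion of $k$. Since $\Q_2(\sqrt3)/\Q_2$ is ramified, $\varepsilon_I\varepsilon_J$ is not a square in $K$. Thus $|\UK|\geq2^d$, and Theorem \ref{thm:units} finishes the proof.
\end{proof}

\begin{eg}\label{eg:inertia}
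Let $p$ be an odd prime, $\mf P$ a prime of $\Qtr$ above $p$, and $F$ the fixed field of the inertia group of $\mf P$ in $\Gal(\Qtr/\Q)$. Then $[\Qtr:F]=\infty$, because $p$ is totally ramified in $\Q(\cos(2\pi/p^j))$ for all $j$.

Let $K\in\mc X_F$, and let $\beta\in\co_K^+$ be coprime to $p$. Each $\sigma\in\Gal(\Qtr/K)$ satisfies $\sigma(\sqrt\beta)\equiv\sqrt\beta\not\equiv-\sqrt\beta\pmod{\mf P}$, and so $\sqrt\beta\in K$. By Proposition \ref{prp:criterion}, the form $X^2+\sqrt{4p-1}\,XY+pY^2$ is universal over \emph{every} field in $\mc X_F$.
\end{eg}

\section{The Baire category argument}\label{sect:top}

The space $\mc X$ is compact and Hausdorff \cite[Section 5]{DKMWY25}, and hence so is its closed subspace $\mc X_F$. By Baire's theorem, comeager subsets of $\mc X_F$ are dense. A basis of the topology consists of the sets
\[
H(A,B)=\{K\in\mc X_F\mid A\subset K,\ B\cap K=\emptyset\}
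\]
with $A,B\subset\Qtr$ finite. If $H(A,B)$ is non-empty, then it contains $F(A)$.

\begin{lem}\label{lem:open}
Assume that the normal closure of $F$ over $\Q$ is not $\Qtr$, and that $H(A,B)\neq\emptyset$. Let $M$ be the normal closure of $F(A\cup B)$ over $\Q$. Then $M\neq\Qtr$, and $Fk'\in H(A,B)$ for every extension $k'/\Q(A)$ that is admissible with respect to $M$.
\end{lem}

\begin{proof}
The field $M$ is finite over the normal closure of $F$, so $M\neq\Qtr$ by Lemma \ref{lem:start}. As $k'$ and $M$ are linearly disjoint over $\Q(A)$, the fields $Fk'$ and $M$ are linearly disjoint over $F(A)$. Since $B\subset M$, we get $B\cap Fk'=B\cap F(A)=\emptyset$.
\end{proof}

\begin{thm}\label{thm:main}
Let $F\in\mc X$ have normal closure over $\Q$ different from $\Qtr$. The set of $K\in\mc X_F$ with the following properties is comeager.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The natural map $\UK\to K^+/K^{\times2}$ is an isomorphism of infinite groups.
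\item For all $n\geq2$ and $S\subset\co_K^+$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item some positive definite $n$-ary form over $K$ represents all of $S$;
\item some positive definite lattice of rank $n$ over $K$ represents all of $S$;
\item $S$ meets at most $n$ classes of $\UK$.
\end{enumerate}
\item There is no universal lattice over $K$, and $\co_K$ does not have the Northcott property.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r$ range over the positive integers. Let $a,\varepsilon,s,t,\alpha$ range over the totally real algebraic integers such that $a\succ0$, both $\varepsilon$ and $4t-s^2$ are totally positive units, and $\alpha$ is a totally positive non-unit. Define countably many subsets of $\mc X_F$ by
\begin{align*}
Y_1(r)&=\{K\mid |K^+/K^{\times2}|\geq r\},\\
Y_2(a)&=\{K\mid a\notin K\text{ or }a\in\co_K^{\times,+}K^{\times2}\},\\
Y_3(\varepsilon)&=\{K\mid\varepsilon\notin K\text{ or }-\varepsilon\text{ is a square modulo }4\co_K\},\\
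Y_4(s,t,\alpha)&=\{K\mid\{s,t,\alpha\}\not\subset K\text{ or }\exists\,x,y\in\co_K:x^2+sxy+ty^2=\alpha\}.
\end{align*}
They are open, since membership is always guaranteed by finitely many numbers lying in $K$ and finitely many lying outside $K$. For $Y_1(r)$, these are totally positive $a_1,\dots,a_r\in K$ and $\sqrt{a_ia_j}\notin K$ for $i\neq j$.

We claim that each of these sets $Y$ meets every non-empty $H(A,B)$. If some parameter of $Y$ is not in $F(A)$, then $F(A)\in Y\cap H(A,B)$. Otherwise we may add the parameters to $A$ without changing $H(A,B)$. Take $M$ as in Lemma \ref{lem:open}. Lemma \ref{lem:start} gives an admissible extension $k/\Q(A)$ with $k\not\subset M$. If $Y=Y_1(r)$, then $Fk\in Y$ by Lemma \ref{lem:classes}, and we put $k'=k$. In the other three cases, Proposition \ref{prp:ext}(ii), Proposition \ref{prp:ext}(i), and Proposition \ref{prp:binary}, respectively, give an admissible $k'/k$ with $Fk'\in Y$. By Lemma \ref{lem:open}, also $Fk'\in H(A,B)$, which proves the claim.

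The intersection of all the sets $Y$ is therefore comeager. Let $K$ belong to it.

(1) The map is injective because $\co_K$ is integrally closed. Each class of $K^+/K^{\times2}$ contains an integer, so the sets $Y_2$ give surjectivity. The sets $Y_1$ show that the groups are infinite.

(2) Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{thm:units}. Assume (c), and choose $\varepsilon_1,\dots,\varepsilon_n\in\co_K^{\times,+}$, not necessarily distinct, whose classes contain all the units in $S$. Put $\varepsilon=\varepsilon_2/\varepsilon_1$. As $K\in Y_3(\varepsilon)$, we have $\varepsilon=4t-s^2$ for some $s,t\in\co_K$. The form $q=X^2+sXY+tY^2$ is positive definite, with $q(1,0)=1$ and $q(-s,2)=\varepsilon$. Thanks to the sets $Y_4$, it also represents every non-unit in $\co_K^+$. Hence
\[
\varepsilon_1q(X_1,X_2)+\varepsilon_3X_3^2+\dots+\varepsilon_nX_n^2
\]
represents all non-units in $\co_K^+$ and all elements of the classes $\varepsilon_i\co_K^{\times2}$. This proves (a).

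(3) By (1) and Theorem \ref{thm:units}, no lattice over $K$ is universal. Also $[K:\Q]=\infty$ by (1), since the unit group of a number field is finitely generated.

For the Northcott property, we adapt the descent of \cite[Theorem 3.1]{DKM24}. Write $\|\beta\|$ for the largest absolute value of a conjugate of $\beta$. By (2), some positive definite binary form $q$ represents all non-units in $\co_K^+$. Its finitely many conjugates are positive definite over $\R$, so there is $C\geq1$ with $\|x\|,\|y\|\leq C\|q(x,y)\|^{1/2}$ for all $x,y\in\co_K$.

Suppose that $\co_K$ has the Northcott property. Then the coefficients of $q$ and the elements $\beta\in\co_K$ with $\|\beta\|\leq6C^2$ generate a number field $k$, and we can pick $\beta\in\co_K\setminus k$ with $\|\beta\|$ minimal. The element $\alpha=2(\beta+\lfloor\|\beta\|\rfloor+1)$ is a totally positive non-unit with $\|\alpha\|\leq6\|\beta\|$. Write $\alpha=q(x,y)$ with $x,y\in\co_K$. Then
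\[
\|x\|,\|y\|\leq C\sqrt{6\|\beta\|}<\|\beta\|,
\]
so $x,y\in k$. This gives $\alpha\in k$, and thus $\beta\in k$, a contradiction.
\end{proof}

Example \ref{eg:inertia} shows that some restriction on $F$ beyond $F\neq\Qtr$ is necessary. We do not know the exact one.

\begin{ques}\label{ques}
For which totally real fields $F$ with normal closure $\Qtr$ do the fields admitting a universal form make up a meager subset of $\mc X_F$?
\end{ques}

\end{document}
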